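\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\sP}{\mathsf P}
\newcommand{\sE}{\mathsf E}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\ep}{\varepsilon}
\newcommand{\mb}{\bar m}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\step}[1]{\smallskip\noindent\textsc{Step #1.}}

\begin{document}

\title[Dissimilar vicious walkers]{Survival Exponents and Logarithmic Fluctuations for Many Dissimilar Vicious Walkers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study $N$ independent Brownian motions whose diffusion constants form a periodic or stationary ergodic sequence. The exponent of the probability that they do not collide is shown to be asymptotic to $\kappa N^2/4$, where $\kappa>1$ unless all diffusion constants coincide. Conditioned never to collide, the walkers obey a semicircle law, and individual walkers in the bulk have log-correlated Gaussian fluctuations. Their variance is asymptotically that of a Gaussian $\beta$-ensemble with $\beta=2\kappa$. Every $\beta>2$ arises in this way.
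\end{abstract}
\maketitle

\section{Introduction, Model and Results}

\subsection{Vicious walkers with unequal diffusion constants}
The probability that $N$ identical independent Brownian motions keep their order up to time $t$ decays like $t^{-N(N-1)/4}$ \cite{F}. Conditioned to keep it forever, they become the eigenvalues of a Hermitian Brownian motion \cite{Gr}. An individual walker in the bulk then satisfies a central limit theorem with variance of order $\log N$, in units of the squared spacing \cite{Gu}. The last result was extended to $\beta$-ensembles in \cite{BMP}.

With unequal diffusion constants the reflection principle fails, and there is in general no explicit joint density. Three dissimilar walkers reduce to Brownian motion in a wedge and were treated by Fisher and Gelfand \cite{FG}. Cardy and Katori \cite{CK} note that the fermionic methods do not appear to extend to unequal diffusion constants, and they compute a formal expansion of the exponent around dimension two. Exact solutions exist for special one-parameter families, for which the chamber is that of a Coxeter group \cite{H+}. As far as we know, the asymptotics of the exponent and the fluctuations of a bulk walker have remained open, even for two alternating diffusion constants.

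We determine both for all stationary ergodic sequences bounded away from zero and infinity. They are governed by a single constant $\kappa$, as Haldane's harmonic fluid picture \cite{Ha} leads one to expect. We obtain $\kappa$ as a subadditive limit with explicit bounds. We do not obtain it in closed form.

Fluctuations are studied through the gradient of the semigroup. This is the viewpoint of Helffer and Sj\"ostrand \cite{HS}, which was combined with homogenization in \cite{NS} and applied to log-gases in \cite{EY}. Here the coefficients of the gradient equation are not explicit. We identify its scaling limit from the conservation laws of the associated quantum gas.

\subsection{Organization of the paper}
The model and the constant $\kappa$ are defined in Subsections~\ref{sub:model} and~\ref{sub:kappa}, and the results are stated in Subsection~\ref{sub:results}. Section~\ref{sec:structure} contains estimates and identities which need no ergodicity. The exponent is computed in Section~\ref{sec:exponent}. Section~\ref{sec:fluct} deals with fluctuations and ends with some open questions.

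\subsection{Brownian motion in the Weyl chamber}\label{sub:model}
Let $(m_i)_{i\in\mathbb Z}$ be a stationary ergodic sequence with values in $[\Lambda^{-1},\Lambda]$. Its law and expectation are $\sP$ and $\sE$, and $\mb=\sE m_1$. We call the $m_i$ masses. Walker $i$ is a Brownian motion with variance $a_i=1/m_i$ per unit time. Periodic sequences are included by means of a uniform random shift, and for them all our limits hold deterministically.

Set $W=\{x\in\R^N:x_1<\dots<x_N\}$ and $y_j=x_{j+1}-x_j$. Up to a factor there is a unique positive solution $h$ of $\sum a_i\partial_i^2h=0$ in $W$ which vanishes on $\partial W$. It is homogeneous of some degree $2\theta_N$, and it is invariant under common translations of the coordinates. The first collision time $\tau$ satisfies \cite{DB,BS}
\[
\mathbf P_x(\tau>t)\sim \mathrm{const}\cdot h(x)\,t^{-\theta_N},\qquad t\to\infty .
\]
The walkers conditioned never to collide form the Doob $h$-transform. Started from the origin, this process has at time $t$ a density proportional to $h(x)^2\exp(-\sum m_ix_i^2/2t)$. By scaling one value of $t$ suffices. We take $t=N/2$, so that bulk spacings are of order one, and call the resulting law $\mu_N$. The symbols $\E$, $\Var$ and $\|\cdot\|_p$ refer to $\mu_N$, with the masses held fixed.

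\subsection{Blocks under pressure}\label{sub:kappa}
For a block $B=\{k,\dots,l\}$ of labels let
\begin{equation}\label{eq:G}
G(B)=\inf\operatorname{spec}\Big(-\frac12\sum_{i\in B}a_i\partial_i^2+x_l-x_k\Big)
\end{equation}
on $\{x_k<\dots<x_l\}$, with Dirichlet boundary conditions. By Lemma~\ref{lem:block} below, $G(\{1,\dots,n\})/n$ converges to a deterministic $\gamma\in(0,\infty)$. Define
\begin{equation}\label{eq:kappa}
\kappa^2=\frac{8\mb\gamma^3}{9\pi^2},\qquad r^2=\frac{2\kappa}{\mb},\qquad
\varrho(\xi)=\frac{2}{\pi r^2}\sqrt{(r^2-\xi^2)_+}.
\end{equation}
Let $q:[0,1]\to[-r,r]$ be the quantile function of $\varrho$, and set $\rho_i=\varrho(q(i/N))$.

\subsection{Survival exponent, limit shape and fluctuations}\label{sub:results}

\begin{theorem}\label{thm:exponent}
$\sP$-almost surely, as $N\to\infty$,
\begin{equation}\label{eq:LLN}
\theta_N=\frac{\kappa}{4}N^2+o(N^2),\qquad
\frac1N\sum_{i=1}^N\E\Big(\frac{x_i}N-q(i/N)\Big)^2\to0 .
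\end{equation}
In particular, the empirical measure of the points $x_i/N$ converges to the semicircle law $\varrho$.
\end{theorem}

For fixed $N$, unequal masses may either raise or lower the exponent. In the limit they always raise it.

\begin{theorem}\label{thm:kappa}
One has
\[
\frac{\sE m_1}{\exp \sE\log m_1}\ \le\ \kappa^2\ \le\ \sE m_1\cdot\sE m_1^{-1}.
\]
Thus $\kappa\ge1$, with equality only for constant masses. Alternating sequences $1,M,1,M,\dots$ realize every value $\kappa\in[1,\infty)$.
\end{theorem}

Our main result concerns individual walkers. Fix $\delta>0$, and say that $i$ is a \emph{bulk} label if $\delta N\le i\le(1-\delta)N$.

\begin{theorem}\label{thm:clt}
Let $\beta=2\kappa$. Let $i_1,\dots,i_d$ be deterministic bulk labels, depending on $N$, such that $\log(1+|i_k-i_l|)/\log N\to\alpha_{kl}$. Then, in $\sP$-probability,
\[
\frac{\rho_{i_k}^2\Var(x_{i_k})}{\log N}\to\frac1{\beta\pi^2},
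\]
and the law under $\mu_N$ of
\[
\Big(\pi\rho_{i_k}\sqrt{\beta/\log N}\;\big(x_{i_k}-\E x_{i_k}\big)\Big)_{k\le d}
\]
converges weakly to the centered Gaussian law with covariance $(1-\alpha_{kl})_{k,l\le d}$.
\end{theorem}

For constant masses this is the limit law of \cite{Gu}. In general it is the law found in \cite{BMP} for $\beta$-ensembles, although our walkers interact only by avoiding each other.

\section{Structure of the ground state}\label{sec:structure}

In this section the masses are arbitrary elements of $[\Lambda^{-1},\Lambda]$, and constants $C$ depend only on $\Lambda$. Set $\ep=1/N$. Then $\mu_N=\psi^2\dd x$, where $\psi\propto h\exp(-\frac\ep2\sum m_ix_i^2)$ is the Dirichlet ground state in $W$ of
\[
H=-\frac12\sum a_i\partial_i^2+V,\qquad V=\frac{\ep^2}2\sum m_ix_i^2 .
\]
Its energy is $E=\ep(2\theta_N+N/2)$. We write
\[
s_i=\partial_i\log\psi,\qquad e_i=\tfrac12a_is_i^2,\qquad T_i=\E e_i,\qquad Q=-\operatorname{Hess}\log\psi ,
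\]
and $Q[Z]=\sum Q_{ij}Z_iZ_j$. Thus $T_i$ is the kinetic energy of particle $i$.

The operator $L=\psi^{-1}(H-E)\psi=-\sum a_i(\frac12\partial_i^2+s_i\partial_i)$ is nonnegative on $L^2(\mu_N)$. Its semigroup $S_t=e^{-tL}$ is that of a conservative reversible diffusion in $W$. We denote by $\langle\cdot,\cdot\rangle$ the scalar product of $L^2(\mu_N)$, and also the scalar product $\E\sum m_j\Phi_j\Psi_j$ of vector fields, with norm $\|\cdot\|$. With $\nabla_j=a_j\partial_j$ one has $\langle u,Lu'\rangle=\frac12\langle\nabla u,\nabla u'\rangle$.

We use the following classical facts; for the first three see \cite{BL}.
\begin{itemize}
\item Marginals of log-concave functions are log-concave.
\item The Dirichlet ground state for a convex potential in a convex domain is log-concave.
\item Under a density $e^{-\phi}$ with $\operatorname{Hess}\phi>0$ on a convex domain, the variance of $f$ is at most the mean of $(\operatorname{Hess}\phi)^{-1}[\partial f]$.
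\item A real log-concave variable has exponential tails on the scale of its standard deviation. If it is nonnegative, its $L^4$ norm is at most a universal multiple of its mean.
\end{itemize}

\subsection{Soft walls and monotonicity}\label{sub:soft}
To avoid integrating by parts at the corners of $W$, we use the operators on $\R^N$
\[
H_\lambda=-\frac12\sum a_i\partial_i^2+V_\lambda,\qquad V_\lambda=V+\lambda U,\qquad U=\sum_j(x_j-x_{j+1})_+^4 .
\]
Objects attached to $H_\lambda$ carry the index $\lambda$. We always send $\lambda\to\infty$ with $N$ fixed, and we extend functions on $W$ by zero.

The ground states $\psi_\lambda$ have energies $E_\lambda\le E$ and are precompact in $L^2$. Any limit point vanishes off $W$, so it belongs to $H^1_0(W)$. Lower semicontinuity of each term in the energy now gives
\begin{equation}\label{eq:soft}
E_\lambda\to E,\qquad \psi_\lambda\to\psi\ \text{ in } H^1\cap L^2(|x|^2\dd x),\qquad \lambda\int U\psi_\lambda^2\to0 .
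\end{equation}

Call $u$ \emph{admissible} if $u=S_tF$, where $t>0$ and $F$ is smooth on $\R^N$ with bounded gradient. Put $u_\lambda=e^{-tL_\lambda}F$. Monotone convergence of closed forms implies strong resolvent convergence \cite{Si}, and therefore
\begin{equation}\label{eq:soft2}
\psi_\lambda L_\lambda^ku_\lambda\to\psi L^ku\quad\text{in }L^2(\R^N)\quad\text{for every }k\ge0 .
\end{equation}
By interior elliptic regularity, $\psi_\lambda\to\psi$ and $u_\lambda\to u$ in $C^\infty_{\rm loc}(W)$. The potential $V_\lambda$ grows at least quadratically and at most polynomially. Hence elements of $\bigcap_kD(H_\lambda^k)$, and their derivatives up to order two, are square integrable against any polynomial weight. This excludes contributions from infinity in the integrations by parts below.

\begin{lemma}\label{lem:mono}
There are functions $c_{ij}\ge0$ such that
\begin{equation}\label{eq:Q}
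Q[Z]=\ep\sum m_iZ_i^2+\sum_{i<j}c_{ij}(Z_i-Z_j)^2 ,
\end{equation}
and the same holds for $Q_\lambda$. Moreover:
\begin{enumerate}
\item $\mu_N$ is log-concave, and $L\ge\ep$ on functions of mean zero.
\item If $|\nabla_jF|\le1$ for all $j$, then $|\nabla_jS_tF|\le1$ and $|\nabla_je^{-tL_\lambda}F|\le1$ for all $j$.
\item For Lipschitz functions $f_i$, $\ \Var\sum f_i(s_i)\le C\sum\operatorname{Lip}(f_i)^2\,T_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
The free heat kernel, as a function of both its arguments, and $e^{-tV_\lambda}$ are log-supermodular. This property is preserved by products and marginals \cite{KR}. By the Trotter formula it passes to $\psi_\lambda$, and then to $\psi$. So $c_{ij}:=-Q_{ij}\ge0$ for $i\neq j$. The center of mass separates and is Gaussian, whence $\sum_is_i=-\ep\sum m_ix_i$ and $\sum_iQ_{ij}=\ep m_j$. This proves \eqref{eq:Q}. Claim (1) follows from the variance inequality.

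For (2), drive two copies of the soft diffusion by the same noise. Their difference solves $m_i\dot Z_i=-\sum_j\bar Q_{ij}Z_j$, where $\bar Q$ is an average of values of $Q_\lambda$. The off-diagonal entries of $\bar Q$ are nonpositive and its column sums are positive, so $\sum m_i|Z_i|$ is nonincreasing. This gives the soft bound. Then let $\lambda\to\infty$.

For (3), the gradient of $\sum f_i(s_i)$ is $-QZ$ with $Z_i=f_i'(s_i)$. So the variance is at most $\frac12\E Q[Z]\le\sum\E[ Q_{ii}Z_i^2]$. In the soft model $Q_{ii}$ and $2s_i^2$ have the same mean. By Fatou's lemma and \eqref{eq:soft}, $\E Q_{ii}\le2\E s_i^2\le CT_i$.
\end{proof}

\subsection{Repulsion between neighbours}
Let $\nu_j=a_{j+1}\partial_{j+1}-a_j\partial_j$. In the metric $\sum m_i\,\mathrm dx_i^2$ this is the inward normal direction of the face $y_j=0$.

\begin{lemma}\label{lem:repel}
The function $\psi/y_j$ is nonincreasing in the direction $\nu_j$, and
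\begin{gather}
Q[Z]\ge\frac12\sum_j\frac{(Z_{j+1}-Z_j)^2}{y_j^2},\qquad
\|1/y_j\|_{5/2}\le C\sqrt{T_j},\label{eq:repel1}\\
a_{j+1}s_{j+1}-a_js_j\le\frac C{y_j},\qquad
|a_is_i|\le\ep(|x_1|+|x_N|)+C\sum_j\frac1{y_j}.\label{eq:repel2}
\end{gather}
\end{lemma}

\begin{proof}
In the coordinates $\sqrt{m_i}\,x_i$, the operator $H$ is an isotropic oscillator. Let $J\subset\{1,\dots,N-1\}$ contain no two consecutive indices. The normals $\nu_j$, $j\in J$, are orthogonal. So the distances $d_j=y_j/\sqrt{a_j+a_{j+1}}$, $j\in J$, can be completed to orthonormal coordinates $(d,\zeta)$. Increasing $d_j$ increases no other gap. Hence each remaining constraint reads $l_k(\zeta)>\sum_j\omega_{kj}d_j$, with $l_k$ linear and $\omega_{kj}\ge0$.

Replace each $d_j$ by $|\mathbf d_j|$, with $\mathbf d_j\in\R^3$. The remaining constraints define a convex domain. The oscillator ground state $\tilde\psi$ in this domain is log-concave, and by uniqueness it is radial in each $\mathbf d_j$. Multiplication by $d_j$ identifies the radial Laplacian in $\R^3$ with the Dirichlet Laplacian on the half-line. Therefore $\psi=\mathrm{const}\cdot\tilde\psi\prod_{j\in J}d_j$.

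So $\psi/\prod_{J}y_j$ is log-concave. Taking for $J$ the even and then the odd indices gives the bound on $Q$. Now take $J=\{j\}$. A radial log-concave function is nonincreasing in the radius. This proves the monotonicity claim and the first bound in \eqref{eq:repel2}.

The density of $y_j$ is $y^2p(y)$, with $p$ log-concave and nonincreasing. Let $y_0$ be the point where $p$ falls below $p(0)/e$. Then $p(y)\le p(0)e^{-y/y_0}$ for $y>y_0$, so $\|1/y_j\|_{5/2}$ and $\|1/y_j\|_2$ are both comparable to $1/y_0$. Hardy's inequality in the variable $x_j$ gives $\|1/y_j\|_2\le2\|s_j\|_2$, and \eqref{eq:repel1} follows.

Finally, homogeneity and translation invariance give $\partial_i\log h=\sum_{j\ne i}c_{ij}(x_i-x_j)$. Hence $a_1s_1\le-\ep x_1$ and $a_Ns_N\ge-\ep x_N$. Summing the first bound in \eqref{eq:repel2} yields the second.
\end{proof}

\subsection{Regularity of gradients}
The next estimate shows that the gradient of a function of low frequency varies slowly with the label. The proof uses identities of Bochner type, in the manner of \cite{BE}.

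\begin{proposition}\label{prop:reg}
If $u$ is admissible and $\Phi=\nabla u$, then
\begin{equation}\label{eq:reg}
\E\sum_{j,k}(\partial_k\Phi_j)^2\le C\langle u,L^2u\rangle,\qquad
\E\sum_j\frac{(\Phi_{j+1}-\Phi_j)^2}{y_j^4}\le C\langle u,L^3u\rangle .
\end{equation}
\end{proposition}

\begin{proof}
Work first in the soft model, in coordinates in which all masses equal one, and omit $\lambda$. Then $\nabla Lu=(L+Q)\nabla u$. Differentiating $\frac12(\operatorname{div}s+|s|^2)=V-E$ twice gives $LQ+Q^2=\operatorname{Hess}V$. For a smooth compactly supported vector field $\Psi$, integration by parts yields
\[
2\langle L\Psi,Q\Psi\rangle=\E\sum_kQ[\partial_k\Psi]+\E\,(LQ)[\Psi].
\]
Since $V$ is convex, we obtain
\[
\langle\Psi,(L+Q)\Psi\rangle\ge\frac12\E\sum_k|\partial_k\Psi|^2,\qquad
\|(L+Q)\Psi\|^2\ge\E\sum_kQ[\partial_k\Psi].
\]
As $Q$ is continuous and nonnegative on all of $\R^N$, the operator $L+Q$ is essentially self-adjoint on such fields, by the usual cutoff argument. So both inequalities extend to $\Psi=\nabla u$. Their left sides then equal $2\langle u,L^2u\rangle$ and $2\langle u,L^3u\rangle$.

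Return to the original coordinates and let $\lambda\to\infty$. By \eqref{eq:soft2} and Fatou's lemma we get the first claim. Setting $D_j=\Phi_{j+1}-\Phi_j$ and using \eqref{eq:repel1}, we also get
\begin{equation}\label{eq:preHardy}
\E\sum_j(\nu_jD_j)^2/y_j^2\le C\langle u,L^3u\rangle .
\end{equation}

Reflection in the hyperplane $y_j=0$ preserves the oscillator. Both $\psi$ and $u\psi$ belong to $\bigcap_kD(H^k)$, so their odd extensions are smooth near any point of the open face $y_j=0$. There $\psi/y_j>0$, so $u$ extends to a smooth even function. Hence $D_j=\nu_ju$ vanishes on the open face.

The chamber is fibered by segments in the direction $\nu_j$, each starting on this face. On a segment, the conditional density of $y=y_j$ is $y^2p(y)$ with $p$ nonincreasing, by Lemma~\ref{lem:repel}. Write $p$ as a mixture of indicators of intervals $[0,y']$. Hardy's inequality then gives $\int D_j^2y^{-2}p\dd y\le4\int(D_j')^2p\dd y$. Together with \eqref{eq:preHardy} this proves the second claim.
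\end{proof}

\subsection{Conservation laws}
For $b\in C_c^\infty(\R)$ set $F_b=\sum_jm_j\int_{-\infty}^{x_j}b$, so that $\nabla_jF_b=b(x_j)$. Then $F_b\in D(L)$ and
\[
\psi LF_b=-X\psi,\qquad X=\sum_j\big(b(x_j)\partial_j+\tfrac12b'(x_j)\big).
\]
This expresses conservation of mass. Conservation of momentum and energy give the following identity, in which the collisions leave no trace.

\begin{proposition}\label{prop:cons}
If $u$ is admissible and $\Phi=\nabla u$, then
\begin{equation}\label{eq:cons}
\langle L^3u,F_b\rangle=-\E\sum_jb''(x_j)\big(3e_j\Phi_j+a_js_j\partial_j\Phi_j\big)+\E\sum_j\Phi_jR_j,
\end{equation}
where, with $b$ and its derivatives evaluated at $x_j$,
\[
R_j=-\tfrac12a_js_jb'''+\tfrac18a_jb''''+\tfrac12\ep^2m_j(b+3x_jb').
\]
\end{proposition}

\begin{proof}
We compute in the soft model and omit the index $\lambda$, except on the potential. Here $o(1)$ refers to $\lambda\to\infty$, and $(\cdot,\cdot)$ is the scalar product of $L^2(\mathrm dx)$. By \eqref{eq:soft2}, $\psi Lu$ is bounded in the form norm. By \eqref{eq:soft} and Cauchy--Schwarz,
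\begin{equation}\label{eq:nocontact}
\lambda\E\big[(1+|Lu|)\,U\big]=o(1).
\end{equation}
Put $g=b'$ and $\mathcal T=-\frac12\sum a_j\partial_jg(x_j)\partial_j$.

\step1 A direct computation gives
\[
[H,X]=2\mathcal T-\sum_j\big(\tfrac14a_jb'''(x_j)+b(x_j)\partial_jV_\lambda\big).
\]
Also $|\sum b(x_j)\partial_jU|\le4\|b'\|_\infty U$, and $\langle L^3u,F_b\rangle=-(\psi Lu,[H,X]\psi)$. Therefore
\begin{equation}\label{eq:momentum}
\langle L^3u,F_b\rangle=-2(\psi Lu,\mathcal T\psi)
+\frac12\E\sum_j\Phi_j\,\partial_j\big(\tfrac14a_jb'''+\ep^2m_jx_jb\big)+o(1).
\end{equation}

\step2 With $\phi=u\psi$ we have $(\psi Lu,\mathcal T\psi)=(H\phi,\mathcal T\psi)-(\mathcal T\phi,H\psi)$. The potential contributes $-\frac12\E\sum g(x_j)\Phi_j\partial_jV_\lambda$ to the right side. In the kinetic part, terms with two different labels cancel. With primes denoting $\partial_j$, label $j$ contributes
\begin{align*}
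\frac{a_j^2}4\int g'(\phi''\psi'-\phi'\psi'')
&=\frac{a_j^2}4\int g'(u''\psi\psi'+2u'\psi'^2-u'\psi\psi'')\\
&=\E\big[\tfrac32g'e_j\Phi_j+\tfrac12a_jg's_j\partial_j\Phi_j+\tfrac14a_jg''s_j\Phi_j\big].
\end{align*}
To remove the contact term, set $U_g=\sum_jg(x_j)w_j$, where $w_j=(x_j-x_{j+1})_+^4$. Then
\[
\sum_j\Phi_j\big(\partial_jU_g-g(x_j)\partial_jU\big)
=\sum_j\Big(\Phi_jg'(x_j)w_j+\Phi_{j+1}\big(g(x_{j+1})-g(x_j)\big)\partial_jw_j\Big).
\]
This is $O(U)$, since $\Phi$ is bounded uniformly in $\lambda$ by Lemma~\ref{lem:mono}(2). Moreover $\frac12\E\sum\Phi_j\partial_jU_g=\E[U_gLu]$. By \eqref{eq:nocontact}, we may replace $V_\lambda$ by $V$ at the cost of $o(1)$.

\step3 Substitution in \eqref{eq:momentum} gives \eqref{eq:cons} up to $o(1)$. It remains to let $\lambda\to\infty$. The functions $\partial_j\psi_\lambda$ converge in $L^2$, with a limit supported in $\bar W$. The fields $\nabla u_\lambda$ are uniformly bounded. The functions $\psi_\lambda\partial_j\nabla_ju_\lambda$ are bounded in $L^2$, by the proof of Proposition~\ref{prop:reg}. Both converge locally uniformly in $W$. Hence every term converges.
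\end{proof}

\section{The survival exponent}\label{sec:exponent}

\subsection{Cutting and gluing of blocks}
After the center of mass is separated, \eqref{eq:G} becomes a problem for normalized functions $\chi$ of the gaps inside $B$, with Dirichlet conditions. We call these functions states. Write $K(\chi)=\frac12\sum a_i\int(\partial_{x_i}\chi)^2$, and let $w(\chi)$ be the mean of $x_l-x_k$ under $\chi^2$. Then $G(B)=\min(K+w)$, and the minimizer $\chi_B$ is log-concave.

For $|B|\geq2$, dilations show that $Kw^2\ge\frac4{27}G(B)^3$, with equality for the dilates of $\chi_B$. Equivalently, $\min(K+Pw)=P^{2/3}G(B)$ for $P>0$. Set $T_B=\sum_{i\in B}T_i$ and $w_B=\E(x_l-x_k)$. Freezing the variables of $\psi$ outside $B$ gives
\begin{equation}\label{eq:cut}
T_B+Pw_B\ge P^{2/3}G(B)\quad(P\ge0),\qquad\text{hence}\qquad T_Bw_B^2\ge\tfrac4{27}G(B)^3 .
\end{equation}

To \emph{glue} states of adjacent blocks, multiply them with each other and with $\chi_0(y)$. Here $y$ is the connecting gap and $\chi_0\in C_c^\infty(0,\infty)$ is fixed, real and normalized. Cross terms in the kinetic energy vanish, because $\int\chi_0\chi_0'=0$. So each junction adds at most $C$ to $K+w$.

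\begin{lemma}\label{lem:block}
For adjacent blocks, $0\le G(B\cup B')-G(B)-G(B')\le C$. Moreover $|B|/C\le G(B)\le C|B|$ if $|B|\ge2$, and $G(\{1,\dots,n\})/n$ converges to a constant $\gamma$, almost surely and in $L^1(\sP)$.
\end{lemma}

\begin{proof}
For the lower bound, drop the connecting gap from the potential and the constraints. For the upper bound, glue. The linear bounds follow by splitting into pairs and into singletons. Convergence is Kingman's subadditive ergodic theorem \cite{Ki}.
\end{proof}

The lemma also gives $0\le\gamma-\sE G(\{1,\dots,n\})/n\le C/n$, so $\kappa$ can be approximated by finite problems.

\subsection{Proof of Theorem~\ref{thm:exponent}}
Define the pressure and the kinetic energy per particle at density $\rho$ by
\[
P(\rho)=(2\gamma\rho/3)^3,\qquad
\bar e(\rho)=\tfrac13\gamma P(\rho)^{2/3}=\tfrac4{27}\gamma^3\rho^2=\frac{\pi^2\kappa^2\rho^2}{6\mb}.
\]
From \eqref{eq:kappa} and $\int\varrho^3=3/(\pi r)^2$ one finds
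\begin{equation}\label{eq:TF}
\int\bar e(\varrho)\varrho=\frac\mb2\int\xi^2\varrho=\frac\kappa4,\qquad
\mb\int_\xi^r\eta\varrho(\eta)\dd\eta=P(\varrho(\xi)).
\end{equation}
Fix $M$ and split the labels into consecutive blocks $B_1,\dots,B_M$ of sizes $N/M+O(1)$. By Lemma~\ref{lem:block} and the ergodic theorem, almost surely $G(B_k)/|B_k|\to\gamma$ and the average mass in $B_k$ tends to $\mb$, for all $M$ and $k$.

\step1 \emph{Upper bound.} Let $d_k=N(q(k/M)-q((k-1)/M))$. Dilate $\chi_{B_k}$ to have mean width $d_k$, and glue these states. By Jensen's inequality the kinetic energy is at most
\[
\sum_k\frac{4G(B_k)^3}{27d_k^2}+CM\le\frac4{27}\gamma^3N\int\varrho^3+o(N)=\frac{\kappa N}4+o(N).
\]
The widths are independent and log-concave, with variances at most $Cd_k^2$. So in the trial state $x_i-x_1-rN-Nq(i/N)$ has $L^2$ norm at most $\eta_MN+CM$, where $\eta_M\to0$ as $M\to\infty$.

The center of mass has energy $\ep/2$. The rest of $V$ is at most $\frac{\ep^2}2\sum m_i(x_i-x_1-rN)^2$, whose mean is $N(\kappa/4+O(\eta_M)+o(1))$. Thus $\limsup E/N\le\kappa/2$.

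\step2 \emph{Lower bound.} Let $z_i=Nq(i/N)-z_*$, where $z_*=o(N)$ is chosen so that $\sum m_iz_i=0$. Summation by parts gives
\[
V=\frac{\ep^2}2\sum m_i(x_i-z_i)^2+\sum_jP_jy_j-\frac{\ep^2}2\sum m_iz_i^2,\qquad
P_j=\ep^2\sum_{i>j}m_iz_i\ge0 .
\]
By \eqref{eq:TF}, $P_j=P(\rho_j)+o(1)$ uniformly in $j$. Apply \eqref{eq:cut} in each block with the smallest $P_j$ of that block. Letting $N\to\infty$ and then $M\to\infty$, we get
\[
\liminf_{N\to\infty}\frac1N\Big(E-\frac{\ep^2}2\sum m_i\E(x_i-z_i)^2\Big)\ge3\int\bar e(\varrho)\varrho-\frac\kappa4=\frac\kappa2 .
\]
Since $E=\ep(2\theta_N+N/2)$, the two steps prove both statements in \eqref{eq:LLN}. \qed

\subsection{Proof of Theorem~\ref{thm:kappa}}
The second part of the next lemma is a Schr\"odinger version of the log-convexity of Dirichlet eigenvalues of convex bodies, due to Faifman and Polterovich \cite{FP}. We prove it from the following inequality of Cordero-Erausquin, Fradelizi and Maurey \cite{CFM}. If a probability measure $\nu$ has a log-concave density with respect to a standard Gaussian measure, and $\int\operatorname{grad}f\dd\nu=0$, then
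\begin{equation}\label{eq:CFM}
\Var_\nu f\le\frac12\int|\operatorname{grad}f|^2\dd\nu .
\end{equation}

\begin{lemma}\label{lem:convex}
$G(\{1,\dots,n\})$ is concave in $(a_i)$ and convex in $(\log a_i)$.
\end{lemma}

\begin{proof}
Concavity holds because $G$ is an infimum of affine functions of $(a_i)$.

For convexity, consider on $\R^n$ the convex potential $V_*=|x_n-x_1|+\eta|x|^2+\lambda U$. Its ground energy tends to $G$ as $\lambda\to\infty$ and then $\eta\downarrow0$. So it suffices to show that the heat trace at any time $t$ is log-concave in $(\log a_i)$. By the Feynman--Kac formula this trace is $\prod_i(2\pi ta_i)^{-1/2}$ times the limit, as $M\to\infty$, of the mean of $\Xi(\sqrt a\,\zeta)$, where
\[
\Xi(\zeta)=\int_{\R^n}\exp\Big(-\frac tM\sum_{k\in\mathbb Z/M\mathbb Z}V_*(x+\zeta_k)\Big)\dd x .
\]
Here $(\zeta_k)$ is a standard Brownian loop in $\R^n$ of duration $t$, sampled at $M$ equally spaced times and recentered so that $\sum_k\zeta_k=0$. It is a standard Gaussian vector for the norm $|\zeta|_*^2=\frac Mt\sum|\zeta_{k+1}-\zeta_k|^2$.

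Let $\nu$ be its law reweighted by $\Xi(\sqrt a\,\zeta)$. The weight is log-concave. Since $\nu$ is invariant under cyclic shifts of $k$ and $\sum\zeta_k=0$, it has mean zero.

Let $D$ be a diagonal $n\times n$ matrix, and replace $\sqrt a$ by $e^{\sigma D}\sqrt a$. After a change of variables, the second derivative at $\sigma=0$ of the logarithm of the mean of $\Xi$ equals
\[
\Var_\nu\langle D\zeta,\zeta\rangle_*-2\int|D\zeta|_*^2\dd\nu .
\]
The gradient $2D\zeta$ has mean zero, so this is nonpositive by \eqref{eq:CFM}.
\end{proof}

Let $\gamma_1$ be the value of $\gamma$ for unit masses. In that case $h$ is the Vandermonde determinant and $\theta_N=N(N-1)/4$. Theorem~\ref{thm:exponent} then gives $\gamma_1^3=9\pi^2/8$, so that in general $\kappa^2=\mb(\gamma/\gamma_1)^3$.

Apply Jensen's inequality to the average of $M$ consecutive shifts of $(a_1,\dots,a_n)$, and to the same average of $(\log a_1,\dots,\log a_n)$. Take expectations and let $M\to\infty$, so that the averaged vectors tend to constant ones. The function $G$ is homogeneous of degree $1/3$ in $a$. Dividing by $n$ and letting $n\to\infty$, we get
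\[
\exp\sE\log a_1\le(\gamma/\gamma_1)^3\le\sE a_1 .
\]
These are the stated bounds.

Since $G$ is monotone and homogeneous in $a$, the value of $\kappa$ for the masses $1,M,1,M,\dots$ is continuous in $M$. It equals $1$ at $M=1$, and it is unbounded by the lower bound. \qed

\section{Fluctuations of individual walkers}\label{sec:fluct}

From now on constants may depend on $\delta$ and on fixed test functions. As $\delta$ is arbitrary, estimates for bulk labels also apply within distance $\delta N/2$ of the bulk.

\subsection{Proof of Theorem~\ref{thm:clt}}
Let $p_t(\xi)=t/(\pi(t^2+\xi^2))$ be the Poisson kernel. For a bulk label $i$ set
\[
\Phi^i_t=\nabla S_tx_i,\qquad v_i=\frac{\pi\kappa\rho_i}{\mb},\qquad
\Pi^i_{t,j}=\frac1{\mb\rho_i}\,p_{v_it}\Big(\frac{j-i}{\rho_i}\Big).
\]
The theorem rests on the fact that the random field $\Phi^i_t$ is close to the deterministic field $\Pi^i_t$ on almost all scales.

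\begin{proposition}\label{prop:kernel}
\textup{(a)} Almost surely, for $N$ large and all bulk labels $i$,
\[
\|\Phi^i_t\|^2\le\frac C{1+t}\quad(t\le N),\qquad
\|\Phi^i_t\|^2\le\frac CNe^{-2t/N}\quad(t\ge N).
\]
\textup{(b)} For any deterministic sequences of bulk labels $i$ and times $t\in[\log^2N,N/\log N]$, one has $t\|\Phi^i_t-\Pi^i_t\|^2\to0$ in $\sP$-probability.
\end{proposition}

We first deduce the theorem. By the spectral theorem,
\begin{equation}\label{eq:var}
\Var x_i=\int_0^\infty\|\Phi^i_t\|^2\dd t .
\end{equation}
Let $Y$ be the stationary diffusion with semigroup $S_t$, driven by standard Brownian motions $B_j$, and let $T=N^2$. By It\^o's formula,
\[
Y_i(T)-(S_Tx_i)(Y(0))=\sum_j\int_0^T\sqrt{m_j}\,\Phi^i_{T-t,j}(Y(t))\dd B_j(t).
\]
By (a), $S_Tx_i-\E x_i\to0$ in $L^2$. The bracket of the martingales with labels $i$ and $i'$ is
\[
\int_0^T\sum_jm_j\big(\Phi^i_{t,j}\Phi^{i'}_{t,j}\big)(Y(T-t))\dd t .
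\]
By (a), times outside $[\log^2N,N/\log N]$ contribute $O(\log\log N)$ in $L^1$. Inside this range, $t\|\Phi^i_t-\Pi^i_t\|^2$ is bounded, and it tends to zero in probability along every sequence of times. By Fubini's theorem we may therefore replace $\Phi$ by $\Pi$, with an $L^1$ error which is $o(\log N)$ in $\sP$-probability.

The quantity $t\sum_jm_j\Pi^i_{t,j}\Pi^{i'}_{t,j}$ is bounded in this range. It tends to zero if $|i-i'|/t\to\infty$. If $|i-i'|/t\to0$, then $\rho_i/\rho_{i'}\to1$, and by the ergodic theorem it equals
\[
\frac{t\,p_{2v_it}(0)}{\mb\rho_i}+o(1)=\frac1{2\pi^2\kappa\rho_i\rho_{i'}}+o(1)
\]
in $\sP$-probability. Hence the bracket for $i_k$ and $i_l$, multiplied by $\beta\pi^2\rho_{i_k}\rho_{i_l}/\log N$, converges to $1-\alpha_{kl}$. The central limit theorem for continuous martingales gives the Gaussian limit. The same computation in \eqref{eq:var} gives the variance. \qed

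\subsection{Scheme of proof of Proposition~\ref{prop:kernel}}
There are four steps.

\step1 Resampling of a finite block, which identifies mean gaps and mean kinetic energies.

\step2 A law of large numbers in mesoscopic windows.

\step3 An inequality of Nash type, which gives part (a).

\step4 Passage to the limit in \eqref{eq:cons}, which produces the Laplace equation and gives part (b).

\subsection{Local equilibrium}

\begin{lemma}\label{lem:local}
Fix $\ell\ge2$. Almost surely, for $N$ large, the following holds. For every bulk label $j$, one has $T_j+\E y_j^4\le C$. For every block $B$ of $\ell$ bulk labels, with $P=P(\rho_{\min B})$,
\begin{equation}\label{eq:local}
\big|T_B-\tfrac13P^{2/3}G(B)\big|+\big|w_B-\tfrac23P^{-1/3}G(B)\big|\le C\sqrt\ell .
\end{equation}
The constant $C$ does not depend on $\ell$.
\end{lemma}

\begin{proof}
We also allow $\ell=1$ for the moment. Let $\chi(y)$ be the factor of $\psi$ which depends on the gaps. It minimizes the kinetic energy plus the mean of $\mathcal V(y)=\frac{\ep^2}2\sum m_i(x_i-x_{\rm cm})^2$, where $x_{\rm cm}$ is the center of mass.

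Let $J$ index the $\ell+1$ gaps adjacent to particles of $B$. Form a trial state as follows. Keep the marginal law of the gaps outside $J$. Independently, sample new gaps $y'_j$, $j\in J$, using $\chi_0$ for the two junctions and the minimizer of $K+Pw$ inside $B$.

For $i\notin B$, the derivative in $x_i$ of the marginal density is the integral of $\partial_{x_i}\chi^2$ over the gaps in $J$. By Cauchy--Schwarz, the square root of the marginal has kinetic energy at most $T_i$ in this variable. It satisfies the Dirichlet conditions, as one sees by approximating $\chi$ by compactly supported functions. So the trial state has kinetic energy at most $\sum_{i\notin B}T_i+K+C$.

Put $\Sigma=\sum_Jy_j$ and $\Sigma'=\sum_Jy_j'$. The second derivatives of $\mathcal V$ are $O(1/N)$, so
\[
\mathcal V(y')-\mathcal V(y)\le\sum_{j\in J}\partial_{y_j}\mathcal V(y)\,(y_j'-y_j)+\frac CN(\Sigma+\Sigma')^2 .
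\]
Now $\partial_{y_j}\mathcal V=\ep^2\sum_{i>j}m_i(x_i-x_{\rm cm})$. By \eqref{eq:LLN} and \eqref{eq:TF}, $\|\partial_{y_j}\mathcal V-P\|_2=o(1)$ uniformly. By \eqref{eq:LLN} and monotonicity of $i\mapsto\E x_i$, also $\E\Sigma=o(N)$ uniformly in the bulk. Log-concavity gives $\|y_j\|_4\le C\E y_j$ and $\E\Sigma^2\le C(\E\Sigma)^2$. Minimality of $\chi$ therefore implies, for $N$ large,
\[
T_B+(P-o(1))\,\E\Sigma\le P^{2/3}G(B)+C .
\]
In the bulk $P$ is bounded above and below. For $\ell=1$ we have $G(B)=0$, and the first claim follows.

For $\ell\ge2$, let $t=3T_B/(P^{2/3}G(B))$ and $w=3P^{1/3}w_B/(2G(B))$. Then $t+2w\le3+C/\ell$, while $tw^2\ge1$ by \eqref{eq:cut}. These inequalities force $|t-1|+|w-1|\le C/\sqrt\ell$.
\end{proof}

In the next lemma $i$ is a deterministic sequence of bulk labels, $n\to\infty$ with $n=o(N)$, and $I=\{j:|j-i|\le Dn\}$ with $D$ fixed. Write $\rho=\rho_i$ and $\bar e=\bar e(\rho_i)$.

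\begin{lemma}\label{lem:average}
Let $(Z_j)$ be one of the sequences $m_j-\mb$, $\ \E y_j-1/\rho$, $\ e_j-\bar e$. Then
\[
\frac1n\sup_\Theta\E\Big|\sum_{j\in I}\Theta_jZ_j\Big|\to0\quad\text{in $\sP$-probability}.
\]
The supremum is over functions $\Theta_j$ on $W$ with $|\Theta_j|\le1$ and $\sum_{j\in I}\E|\Theta_{j+1}-\Theta_j|\le1$.
\end{lemma}

\begin{proof}
We first show that, almost surely,
\begin{equation}\label{eq:UI}
\lim_{M\to\infty}\limsup_{N\to\infty}\ \max_{j\ \rm bulk}\E(e_j-M)_+=0 .
\end{equation}
Let $B_-$ and $B_+$ be the blocks of $\ell$ labels just before and just after $j$, and let $\bar s_\pm=\sum_{B_\pm}s_k/\sum_{B_\pm}m_k$. The first bound in \eqref{eq:repel2} gives
\[
\bar s_+-C\sum_{|k-j|\le\ell}\frac1{y_k}\ \le\ a_js_j\ \le\ \bar s_-+C\sum_{|k-j|\le\ell}\frac1{y_k}.
\]
Since $\E s_k=0$, Lemmas~\ref{lem:mono}(3) and~\ref{lem:local} give $\E\bar s_\pm^2\le C/\ell$. By \eqref{eq:repel1} the sums have $L^{5/2}$ norm at most $C\ell$. Hence $\E(e_j-M)_+\le C/\ell+C\ell^{5/2}M^{-1/4}$, which proves \eqref{eq:UI}.

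Now split $I$ into blocks $B$ of length $\ell$; the remainder is negligible. Replace $\Theta$ on each block by its first value. This costs at most $M\ell+2\sum_I\E(|Z_j|-M)_+$, which is negligible by \eqref{eq:UI}. It remains to show that $n^{-1}\sum_B\E|\sum_{j\in B}Z_j|$ tends to zero in probability, as $N\to\infty$ and then $\ell\to\infty$.

For the masses this is the $L^1$ ergodic theorem. For the other two sequences, \eqref{eq:local} gives
\[
\Big|\sum_{j\in B}\E Z_j\Big|\le C\sqrt\ell+C|G(B)-\gamma\ell|+o(1).
\]
By stationarity and Lemma~\ref{lem:block}, $\sE|G(B)-\gamma\ell|=o(\ell)$. Finally, Lemma~\ref{lem:mono}(3) gives $\Var\sum_B(e_j\wedge M)\le CM\ell$, and \eqref{eq:UI} removes the truncation.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:kernel}(a)}
Let $u$ be admissible and $\Phi=\nabla u$. By \eqref{eq:reg}, Cauchy--Schwarz and the bound $\E y_j^4\le C$,
\begin{equation}\label{eq:H1}
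\sum_{j\ \rm bulk}\big(\E|\Phi_{j+1}-\Phi_j|\big)^2\le C\langle u,L^3u\rangle .
\end{equation}
Compare $\E\Phi_i$ with its average over $n\le\delta N/2$ neighbouring labels. This gives
\[
(\E\Phi_i)^2\le\frac Cn\|\Phi\|^2+Cn\langle u,L^3u\rangle .
\]
Take $u=S_{2t}x_i$. By symmetry of $S_t$ and the spectral theorem,
\begin{equation}\label{eq:diag}
\E\Phi^i_{2t,i}=\|\Phi^i_t\|^2,\qquad \|\Phi^i_{2t}\|\le\|\Phi^i_t\|,\qquad
\langle u,L^3u\rangle\le t^{-2}\|\Phi^i_t\|^2 .
\end{equation}
With $n=\lfloor t\rfloor$ we obtain $\|\Phi^i_t\|^2\le C/t$ for $1\le t\le\delta N/2$. Also $\|\Phi^i_0\|^2=a_i$, and $e^{2\ep t}\|\Phi^i_t\|^2$ is nonincreasing by Lemma~\ref{lem:mono}(1). This covers all other times. \qed

\subsection{Proof of Proposition~\ref{prop:kernel}(b)}
Denote the given sequence of times by $n$, so that $\log^2N\le n\le N/\log N$. Passing to a subsequence, assume that $\rho=\rho_i$ and $v=v_i$ converge. We keep the same letters for their limits. Note that $v^2=6\bar e/\mb$.

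Convergence in probability can be tested along subsequences. So we may assume that the limits in Lemma~\ref{lem:average} hold almost surely for all integers $D$. We fix a realization of the masses for which these and the earlier almost sure statements hold.

\step1 \emph{Positions and labels.} Put $\xi_j=(x_j-\E x_i)/n$. By part (a) and \eqref{eq:var}, $\Var x_j\le C\log N$ in the bulk. Apply Lemma~\ref{lem:average} to the mean gaps, with $\Theta$ half the indicator of an interval. We get
\[
\max_{j\in I}\big\|\xi_j-(j-i)/(\rho n)\big\|_2\to0 .
\]
Fix a compact interval $A$, and take $D$ large in terms of $A$. If $\xi_j\in A$ for some $j\notin I$, then one of the two extreme particles of $I$ deviates from its mean by at least $n$. By log-concavity this has probability at most $C\exp(-n/(C\sqrt{\log N}))$, which is smaller than any power of $1/N$.

By Lemma~\ref{lem:repel}, log-concavity and $E\le CN$, all the norms $\|e_j\|_{5/4}$ are polynomially bounded in $N$. Consequently
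\begin{equation}\label{eq:window}
\E\sum_j\mathbf 1_{\{\xi_j\in A\}}(1+e_j)\le Cn,
\end{equation}
and labels outside $I$ contribute $o(1)$ to this sum.

For $g\in C_c^\infty(\R)$, let $F^g=F_b$ with $b(x)=g((x-\E x_i)/n)$. Let $[g]$ be the deterministic field $[g]_j=g((j-i)/(\rho n))$. The above estimates and Lemma~\ref{lem:average} give
\begin{equation}\label{eq:sample}
\|\nabla F^g-[g]\|^2=o(n),\qquad \frac{\langle[f],[g]\rangle}{\mb\rho n}\to\int fg .
\end{equation}

\step2 \emph{Spectral moments.} Let $f,g\in C_c^\infty(\R)$, and let $u=S_sF^f$ with $s>0$. The field $\Phi=\nabla u$ is bounded by $\|f\|_\infty$. Insert $F^g$ in \eqref{eq:cons}. On the support of $b$ one has $|x|\le CN$. So by \eqref{eq:window} the terms $R_j$ contribute $O(n^{-2}+N^{-1})=o(1/n)$. The term with $\partial_j\Phi_j$ is bounded by Cauchy--Schwarz, \eqref{eq:window} and \eqref{eq:reg}. Thus, uniformly in $s$,
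\begin{equation}\label{eq:third}
\langle L^3u,F^g\rangle=-\frac3{n^2}\E\sum_jg''(\xi_j)\Phi_je_j+O\big(n^{-3/2}\|LF^f\|_2\big)+o(1/n).
\end{equation}
Let $M_k$ be the $k$-th moment of the spectral measure of $F^f$ for $L$. Then $M_1\le Cn$ and $M_2<\infty$. Taking $g=f$ and $s\downarrow0$ in \eqref{eq:third} gives $M_3\le C/n+Cn^{-3/2}\sqrt{M_2}$. Since $M_2^2\le M_1M_3$, we conclude that
\begin{equation}\label{eq:moments}
M_2\le C,\qquad M_3\le C/n .
\end{equation}

\step3 \emph{The Laplace equation.} Fix $f$ and define
\[
\varphi_N(t,g)=\frac{\langle\nabla S_{nt}F^f,\nabla F^g\rangle}{\mb\rho n}=\frac{2\langle LS_{nt}F^f,F^g\rangle}{\mb\rho n}.
\]
By \eqref{eq:sample}, $\varphi_N(0,g)\to\int fg$ and $|\varphi_N(t,g)|\le\|f\|_{L^2(\R)}\|g\|_{L^2(\R)}+o(1)$. By \eqref{eq:moments}, $\varphi_N(\cdot,g)$ is Lipschitz on $[0,\infty)$, uniformly in $N$.

By \eqref{eq:H1} and \eqref{eq:moments}, $\sum_{j\in I}\E|\Phi_{j+1}-\Phi_j|\le C$. Since $\xi_j$ increases with $j$, the sequence $g''(\xi_j)$ has bounded variation. So Lemma~\ref{lem:average} applies to a fixed multiple of $\Theta_j=g''(\xi_j)\Phi_j$. It allows us to replace $e_j$ by $\bar e\,m_j/\mb$ in \eqref{eq:third}. The result is
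\[
\partial_t^2\varphi_N(t,g)=-v^2\varphi_N(t,g'')+o(1),\qquad\text{uniformly in }t>0 .
\]
Every subsequential limit of $\varphi_N$ therefore has the form $\int\varphi(t,\xi)g(\xi)\dd\xi$, where $\partial_t^2\varphi+v^2\partial_\xi^2\varphi=0$ in the half-plane $t>0$. The functions $\varphi(t,\cdot)$ are bounded in $L^2(\R)$ and converge weakly to $f$ as $t\downarrow0$. Such a function is the Poisson integral of its boundary value. Hence
\begin{equation}\label{eq:weak}
\varphi_N(t,g)\to\int(p_{vt}*f)\,g .
\end{equation}

\step4 \emph{From averages to a single label.} By \eqref{eq:H1} and \eqref{eq:moments}, the field $\Phi=\nabla S_{nt}F^f$ satisfies $|\E\Phi_j-\E\Phi_i|\le C\sqrt{|j-i|/n}$ for $j\in I$. In \eqref{eq:weak}, replace $\nabla F^g$ by $[g]$ and let $g$ run through an approximate identity. This gives $\E\Phi_i\to(p_{vt}*f)(0)$.

By symmetry of the semigroup, $\E\Phi_i=\langle\Phi^i_{nt},\nabla F^f\rangle$. Part (a) gives $\|\Phi^i_{nt}\|^2\le C/n$ for $t=1,2$. Using \eqref{eq:sample}, we obtain
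\begin{equation}\label{eq:weak2}
\langle\Phi^i_{nt},[f]\rangle\to\int p_{vt}f\qquad\text{for }t=1,2\text{ and all }f\in C_c^\infty(\R).
\end{equation}

Next, \eqref{eq:H1}, \eqref{eq:diag} and part (a) give $n|\E\Phi^i_{2n,j}-\E\Phi^i_{2n,i}|\le C\sqrt{|j-i|/n}$. Let $f$ run through an approximate identity in \eqref{eq:weak2}, with $t=2$. By \eqref{eq:diag},
\[
\mb\rho n\,\|\Phi^i_n\|^2=\mb\rho n\,\E\Phi^i_{2n,i}\to p_{2v}(0)=\int p_v^2 .
\]
Expanding the square, and using \eqref{eq:weak2} with $t=1$, we find
\[
\mb\rho n\,\Big\|\Phi^i_n-\frac{[f]}{\mb\rho n}\Big\|^2\to\int(p_v-f)^2 .
\]
By Riemann sums, $\limsup n\|\Pi^i_n-[f]/(\mb\rho n)\|^2\le C\int(p_v-f)^2$. Letting $f\to p_v$ in $L^2(\R)$ completes the proof. \qed

\subsection{Further directions and open questions}

\subsubsection{Local statistics}
Lemma~\ref{lem:repel} and its proof show that the density of a gap vanishes quadratically at zero for all masses. So one should not expect the $\mathrm{Sine}_{2\kappa}$ process as a local limit when $\kappa>1$. We do not identify the local limit.

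\subsubsection{Conditioning on survival up to the observation time}
In this case the weight $h^2$ is replaced by $h$. For equal masses this turns $\beta=2$ into $\beta=1$. We expect Theorem~\ref{thm:clt} to hold for this measure with $\beta=\kappa$, but the arguments above do not cover it.

\subsubsection{Arrangement of the masses}
The bounds of Theorem~\ref{thm:kappa} involve only the law of $m_1$. It would be interesting to know which arrangements with a given composition minimize and maximize $\kappa$.

\end{document}
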